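# A SHORT PROOF OF THE ORACLE PROPERTY IN AN ADDITIVE MODEL WITH A LINK FUNCTION

Claude

*Autonomous unpublished manuscript*

This paper gives a short, self-contained proof of the main theorem of Horowitz and Mammen (2004). The theorem says that a series fit followed by one local linear Newton step estimates each component of an additive model with known link at rate $n^{-2/5}$, with a normal limit, however many components there are. The proof reduces the effect of the first stage to one linear term and bounds that term by a variance calculation. It covers the uniform assertions, permits a wider range of series lengths and corrects three formulas in the published statement. Two conditions that the original proof uses implicitly are made explicit, and examples show that neither can simply be dropped.

**1. Introduction.** Consider a random sample of size $n$ from the model

$$(1.1)\qquad Y=F[\eta(X)]+U,\qquad \eta(x)=\mu+m_1(x^1)+\cdots+m_d(x^d),$$

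where $\mathbf E(U|X)=0$ and $F$ is known, but $\mu$ and the $m_j$ are not. Horowitz and Mammen (2004) (hereinafter HM) fit all components by undersmoothed series least squares and then refine one of them by a single Newton step. Their Theorem 2 gives a uniform expansion, a uniform rate, asymptotic normality and asymptotic independence across components. Two derivatives suffice for every $d$, which is not so for the marginal integration method of Linton and Härdle (1996).

HM's proof has ten lemmas. It inserts an expansion of the first stage into the second and bounds eighteen remainder processes, many of them double sums over the sample. Later oracle theorems concern other estimators. Wang and Yang (2007) treat the identity link with a spline first stage. Liu, Yang and Härdle (2013) and Liu, Härdle and Zhang (2017) combine spline quasi-likelihood with local constant smoothing for canonical links. These three papers allow dependent data and work with particular spline bases. Ma, Carroll, Liang and Xu (2015) use splines in both stages, Yu, Park and Mammen (2008) use smooth backfitting, and Gregory, Mammen and Wahl (2021) study sparse high-dimensional models without a link. We know of no other proof of HM's theorem.

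The proof given here has one second-stage remainder and no double sums. It needs no special basis, no convexity and no sample splitting. The only probabilistic results it quotes are elementary moment inequalities, Bernstein's inequality and Lyapunov's central limit theorem.

Several ingredients are borrowed. The linearization of the first stage and the use of Bessel's inequality in Lemma 4 appear in HM [see their (7.2)]. The second-moment treatment of Gram matrices, and the principle that mean-square continuous functionals of a series estimator converge at rate $n^{-1/2}$, are in Newey (1997). Wang and Yang (2007) also separate kernel averages of basis functions into mean and fluctuation. Lemma 1 is a standard bracketing bound [Andrews (1994); van der Vaart and Wellner (1996)], and clipping fitted values is standard too [Györfi, Kohler, Krzyżak and Walk (2002)]. For one-step local estimation, see Fan and Chen (1999). Our contribution is an arrangement of these ingredients that makes the rest of the original argument unnecessary.

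Section 2 defines the estimator and outlines the argument. Section 3 states the results and compares them with HM's. Section 4 concludes, and Section 5 contains the proofs.

**2. Informal description of the estimator and the argument.** Let $X$ take values in $\mathcal X=[-1,1]^d$, and normalize so that $\int_{-1}^1m_j=0$. Write $x=(t,\tilde x)$ and $X=(X^1,\tilde X)$, and let $\mathbf E_n$ denote the sample average. Given functions $p_1,p_2,\ldots$ on $[-1,1]$, put

$$P(x)=[1,p_1(x^1),\ldots,p_\kappa(x^1),\ldots,p_1(x^d),\ldots,p_\kappa(x^d)]^\top .$$

The first stage takes any minimizer $\hat\theta$ of $\mathbf E_n[Y-F(P^\top\theta)]^2$ over $\Theta_\kappa=[-C_\theta,C_\theta]^{\kappa d+1}$ and sets $\tilde\eta=P^\top\hat\theta=\tilde\mu+\tilde m_1+\cdots+\tilde m_d$.

For the second stage at a point $t$, with kernel $K$ and bandwidth $h$, define

$$v=(X^1-t)/h,\qquad k=K(v)/h,\qquad z=(1,v)^\top,$$

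$$\psi(u)=[Y-F(u)]F'(u),\qquad w(u)=-\psi'(u)=F'(u)^2-[Y-F(u)]F''(u).$$

For a function $g$ on $\mathcal X$, write $g_t=g(t,\tilde X)$. The local score and Hessian are

$$G(g)=\mathbf E_n[kz\,\psi(g_t)],\qquad H(g)=\mathbf E_n[kzz^\top w(g_t)].$$

With $e_1,e_2$ the coordinate vectors of $\mathbb R^2$, the estimator and its oracle counterpart are

$$(2.1)\qquad \begin{aligned}\hat m_1(t)&=\tilde m_1(t)+e_1^\top H(\tilde\eta)^{-1}G(\tilde\eta),\\ m_1^o(t)&=m_1(t)+e_1^\top H(\eta)^{-1}G(\eta).\end{aligned}$$

The first line is HM's (2.4) in matrix form. If $G(\eta)=(G_0,G_1)^\top$, then HM's oracle scores are $S'_{nj1}(t,m)=-2nh^{1+j}G_j$.

The target accuracy is $h^2\asymp n^{-2/5}$, and the first-stage error is uniformly $o_p(h)$. The argument rests on three observations.

1. The Newton step cancels the error in $\tilde m_1(t)$ to first order. Only one term $R(t)$ survives, and it is linear in the error of the other components.
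2. Up to approximation error, $R(t)$ is a matrix of kernel averages times the error in $\hat\theta$. The cost of replacing that matrix by its mean is at most a product of two norms, which is $o_p(h^2)$. So the dependence between the stages never has to be examined.
3. The other components do not involve $x^1$. Hence what remains is a bounded linear functional of the first-stage error that varies smoothly with $t$. Its leading term is uniformly $O_p(n^{-1/2})$.

**3. Main results.** Below, $c$ and $C$ are positive constants that do not depend on $n$ or $t$, and $\|\cdot\|$ is the Euclidean or operator norm.

3.1. *Assumptions.* The first five assumptions are contained in HM's A1–A7.

ASSUMPTION A1. The observations are i.i.d. from (1.1), $\operatorname{Var}(U|X)\le C$, and $\mathbf Ee^{c|U|}<\infty$.

ASSUMPTION A2. $X$ has a density $f$ that is continuously differentiable and positive on $\mathcal X$.

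ASSUMPTION A3. Each $m_j$ is twice continuously differentiable. On a compact interval $I$ whose interior contains $\eta(\mathcal X)$, $F'$ is positive and $F''$ is Lipschitz.

ASSUMPTION A4. (i) The $p_l$ are orthonormal on $[-1,1]$ and integrate to zero.

(ii) $\zeta\equiv\sup_{\mathcal X}\|P\|=O(\kappa^{1/2})$.

(iii) For some $\theta_{\kappa0}\in\Theta_\kappa$, the error $b=\eta-P^\top\theta_{\kappa0}$ satisfies $\sup_{\mathcal X}|b|=O(\kappa^{-2})$.

(iv) The true coefficients $\mu$ and $\int m_jp_l$ all lie in $(-C_\theta,C_\theta)$.

ASSUMPTION A5. $h=C_hn^{-1/5}$, $\kappa/n^{1/5}\to\infty$ and $\kappa/n^{3/10}\to0$. The kernel is a continuous symmetric density on $[-1,1]$, extended by zero.

The exponential moment in A1 follows from HM's A2(v). In A3 we read their bound $C_m$ as strict, because the estimator evaluates $F''$ at points that may lie just outside $\eta(\mathcal X)$. HM require $\kappa\asymp n^a$ with $4/15<a<3/10$, which A5 relaxes. Their eigenvalue assumption is not needed.

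Two further conditions concern matters on which HM's list is silent.

ASSUMPTION B1. $F$ is locally Lipschitz on $\mathbb R$, with $|F'|\le C(1+|F|)$ almost everywhere. Moreover, $|F(u)-F(u_0)|\ge c\min(|u-u_0|,1)$ for $u\in\mathbb R$ and $u_0\in\eta(\mathcal X)$.

ASSUMPTION B2. For some $\gamma\in(0,1]$ and all $r\in(0,1]$,

$$\int\sup_{|u|\le r}|K(v+u)-K(v)|\,dv\le Cr^\gamma .$$

Given A3, the last inequality in B1 holds for every nondecreasing $F$. The identity, logistic, probit and exponential links all satisfy B1. *It can be omitted if the first-stage search is confined to fits with values in $I$*, the only set on which HM assume anything about $F$. Assumption B2 holds whenever $K$ has bounded variation or is Hölder continuous on $[-1,1]$. *It is used only for assertions that are uniform in $t$.*

3.2. *Theorems.* Put

$$\delta=\hat\theta-\theta_{\kappa0},\qquad \Delta=\tilde\eta-\eta=P^\top\delta-b,\qquad \epsilon=\sup_{\mathcal X}|\Delta|,$$

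$$Q=\mathbf E[F'(\eta)^2PP^\top],\qquad S=\mathbf E_n[UF'(\eta)P].$$

The first theorem contains all that is needed about the first stage.

THEOREM 1. *Under* A1–A5 *and* B1,

$$\|\delta\|=O_p[(\kappa/n)^{1/2}],\qquad \epsilon\le\zeta\|\delta\|+C\kappa^{-2}=o_p(h),\qquad \|\delta-Q^{-1}S\|=o_p(h^2).$$

Let $A_K=\int v^2K(v)\,dv$ and $B_K=\int K(v)^2\,dv$. With $F'$ and $F''$ evaluated at $\eta(t,\tilde x)$, and $f$ at $(t,\tilde x)$, define the following functions of $t$:

$$D_0=2\int (F')^2f\,d\tilde x,\qquad D_1=2\int (F')^2\,\frac{\partial f}{\partial t}\,d\tilde x,\qquad \Gamma=\int F'F''f\,d\tilde x,$$

$$D_1^*=D_1-2m_1'\Gamma,\qquad \sigma^2=\int\operatorname{Var}(U|t,\tilde x)(F')^2f\,d\tilde x,$$

$$\beta_1=C_h^2A_K\Big[\tfrac12m_1''+\frac{3(m_1')^2\Gamma}{D_0}\Big],\qquad V_1=\frac{4B_K\sigma^2}{C_hD_0^2}.$$

Call $t\in(-1,1)$ *regular* if it is a Lebesgue point of $\sigma^2$. Almost every $t$ is regular, and so is every point of continuity. Some such proviso is unavoidable, since a conditional variance is defined only almost everywhere.

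THEOREM 2. *Assume* A1–A5 *and* B1.

(a) *If* B2 *also holds, then uniformly over $|t|\le1-h$,*

$$\hat m_1(t)-m_1(t)=\frac{-S'_{n01}(t,m)+[D_1^*(t)/D_0(t)]\,S'_{n11}(t,m)}{nhD_0(t)}+o_p(n^{-2/5}),$$

*and $\sup_{|t|\le1}|\hat m_1(t)-m_1(t)|=O_p[(\log n)^{1/2}n^{-2/5}]$.*

(b) *At every regular $t$, $n^{2/5}[\hat m_1(t)-m_1(t)]\xrightarrow{d}N[\beta_1(t),V_1(t)]$.*

(c) *For distinct components $j$, each evaluated at one of its regular points $t_j$, the variables $n^{2/5}[\hat m_j(t_j)-m_j(t_j)]$ converge jointly to independent normal variables.*

(d) *If* B2 *also holds, then $\sup_{|t|\le1}|\hat m_1(t)-m_1^o(t)|=o_p(n^{-2/5})$.*

*Without* B2, *parts* (a) *and* (d) *hold at each fixed $t$.*

3.3. *Comparison with the published statement.* Parts (a)–(c) are HM's Theorem 2 with three formulas corrected. Part (d) states the oracle property up to the boundary.

HM's variance is $V_1/4$, and their bias is $C_h^2A_K[m_1''+2m_1'\Gamma/D_0]$. The identity link provides a check. There our formulas reduce to the familiar local linear values $\frac12C_h^2A_Km_1''$ and $B_K\mathbf E(U^2|X^1=t)/[C_hf_1(t)]$, where $f_1$ is the density of $X^1$. The printed formulas do not.

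In part (a), HM have $D_1$ in place of $D_1^*$. Their Lemma 9 omits the mean of the residual term in the off-diagonal entry of the Hessian. That mean matters because the Newton step starts at slope zero. The two expansions differ by $2h^2A_K(m_1')^2\Gamma/D_0+o_p(h^2)$, so the printed one is valid only where $m_1'\Gamma=0$.

HM's proof also uses conditions like B1 and B2. Their Lemma 1 bounds $F$ and $F'$ at every value of $P^\top\theta$, and their consistency argument assumes global identification. Their Lemma 10 invokes a theorem of Pollard (1984) that requires polynomial covering numbers.

The theorem is false without some such conditions. Let $F(u)=u^2$ and $I\subset(0,\infty)$. Then $-\hat\theta$ is a minimizer whenever $\hat\theta$ is, and it produces $-\hat m_1$, so the two choices cannot both be consistent where $m_1\ne0$. Section 5.3 shows that part (a) fails for some continuous kernel.

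**4. Conclusions.** The oracle property follows from an algebraic cancellation in the Newton step and from the accuracy with which a series estimator recovers smooth averages. The remaining errors can be bounded by products of norms. The argument uses only the orthogonality, size and approximation error of the basis.

**5. Proofs of theorems.** Put $M=1+|U|$ and $L=(\log n)^2$. When an estimate appears inside $\mathbf E$, it is held fixed. The following facts come directly from the assumptions.

By A1, $\mathbf E(M^2|X)\le C$, $\mathbf P(\max_i|U_i|>L)\to0$ and $\mathbf E[M1(|U|>L)]=O(1/n)$. By A5,

$$(nh)^{-1/2}\asymp h^2,\qquad \kappa^{-2}=o(h^2),\qquad \kappa n^{-1/2}=o(h),\qquad \kappa^3/n=o(n^{-1/10}).$$

The components of $P$ are orthogonal on $\mathcal X$, and $f$ and $F'(\eta)$ are bounded above and away from zero. Hence, uniformly over vectors $a$,

$$(5.1)\qquad \int_{\mathcal X}(a^\top P)^2\,dx\asymp\mathbf E(a^\top P)^2\asymp a^\top Qa\asymp\|a\|^2 .$$

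On $I$, both $\psi$ and $w$ are bounded by $CM$ and are Lipschitz with constant $CM$. In particular,

$$(5.2)\qquad \psi(u')=\psi(u)-w(u)(u'-u)+O[M(u'-u)^2],\qquad u,u'\in I.$$

Finally, the covariance matrix of $S$ has norm $O(1/n)$ by (5.1), and $S$ has mean zero.

5.1. *Theorem* 1. One maximal inequality serves both stages.

LEMMA 1. *Let $\phi_\tau(X,U)$, $\tau\in\mathcal T\subset[-C,C]^q$, be real functions that may depend on $n$, with $q=O(\kappa)$. Let $h\le s^2\le1$ and $\gamma>0$. Suppose that for all $\tau$ and all $r\in(0,1]$,*

$$|\phi_\tau|\le CM,\qquad \mathbf E\phi_\tau^2\le Cs^2,\qquad \mathbf E\sup_{\tau'\in\mathcal T,\,\|\tau'-\tau\|\le r}|\phi_{\tau'}-\phi_\tau|\le n^Cr^\gamma .$$

*Then $\sup_\tau|(\mathbf E_n-\mathbf E)\phi_\tau|=O_p[s(q\log n/n)^{1/2}]$.*

PROOF. Multiply each function by $1(|U|\le L)$. With probability tending to one this changes no sample average, and it changes the means by $O(1/n)$. So we may assume $|\phi_\tau|\le CL$.

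Choose $r$ with $n^Cr^\gamma=1/n$, and take an $r$-net of $\mathcal T$ with $\exp[O(q\log n)]$ points. For a net point $\tau$, let $\omega_\tau$ be the supremum in the third condition. Then $\mathbf E\omega_\tau^2\le CL/n\le Cs^2$, and for $\|\tau'-\tau\|\le r$,

$$|(\mathbf E_n-\mathbf E)\phi_{\tau'}|\le|(\mathbf E_n-\mathbf E)\phi_\tau|+|(\mathbf E_n-\mathbf E)\omega_\tau|+2/n .$$

By Bernstein's inequality, each of the first two terms on the right exceeds $y$ with probability at most $2\exp[-cny^2/(s^2+Ly)]$. Take $y=\lambda s(q\log n/n)^{1/2}$. Then $Ly=o(s^2)$, so the bound is eventually at most $2\exp(-c\lambda^2q\log n/2)$. For a large constant $\lambda$, its sum over the net tends to zero. $\square$

LEMMA 2. *$\zeta\|\delta\|=o_p(1)$ and $\epsilon=o_p(1)$. With probability tending to one, $\hat\theta$ is interior to $\Theta_\kappa$.*

PROOF. Let $g_\theta$ be $F(P^\top\theta)-F(\eta)$ clipped to $[-L,L]$, and let $\ell_\theta=(U-g_\theta)^2-U^2$. When $\max_i|U_i|\le L$, clipping cannot increase any squared residual, and for large $n$ it is inactive at $\theta_{\kappa0}$. On that event, therefore, $\mathbf E_n\ell_{\hat\theta}\le\mathbf E_n\ell_{\theta_{\kappa0}}$.

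The function $\ell_\theta/L^2$ is bounded by $2M$. By B1, it is Lipschitz in $\theta$ with constant $C\zeta M$. Lemma 1 with $s=1$ gives

$$\sup_{\theta\in\Theta_\kappa}|(\mathbf E_n-\mathbf E)\ell_\theta|=O_p[L^2(\kappa\log n/n)^{1/2}]=o_p(1/\kappa).$$

Since $\mathbf E\ell_\theta=\mathbf Eg_\theta^2$ and $\mathbf Eg_{\theta_{\kappa0}}^2=O(\kappa^{-4})$, it follows that $\mathbf Eg_{\hat\theta}^2=o_p(1/\kappa)$. Next, $|P^\top\delta|\le\zeta\|\delta\|$ and B1 give

$$\frac{|P^\top\delta|}{1+\zeta\|\delta\|}\le\min(|P^\top\delta|,1)\le C|g_{\hat\theta}|+|b| .$$

Take $L_2$ norms, use (5.1) and multiply by $\zeta=O(\kappa^{1/2})$. The result is $\zeta\|\delta\|/(1+\zeta\|\delta\|)=o_p(1)$, which proves the first two claims.

The true coefficients tend to zero, so by A4(iv) their absolute values have a supremum less than $C_\theta$. By Bessel's inequality, $\theta_{\kappa0}$ is within $O(\kappa^{-2})$ of the corresponding vector of true coefficients. As $\|\delta\|=o_p(1)$, the last claim follows. $\square$

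If the search is confined to fits with values in $I$, extend $F$ linearly beyond $I$, so that B1 holds. The same proof applies, because $\theta_{\kappa0}$ is feasible for large $n$, and it shows that the extra constraint is slack with probability tending to one.

PROOF OF THEOREM 1. For $\varphi=w(\eta)$ or $\varphi=M$, the variances of the entries of $\mathbf E_n[\varphi PP^\top]$ sum to at most $C\zeta^4/n$. Since $\mathbf E[w(\eta)|X]=F'(\eta)^2$,

$$(5.3)\qquad \|\mathbf E_n[w(\eta)PP^\top]-Q\|=O_p(\kappa n^{-1/2}),\qquad \|\mathbf E_n[MPP^\top]\|=O_p(1).$$

By Lemma 2 and (5.2), with probability tending to one we have $\mathbf E_n[\psi(\tilde\eta)P]=0$ and

$$\psi(\tilde\eta)=UF'(\eta)-w(\eta)P^\top\delta+\rho,\qquad |\rho|\le CM(\epsilon|P^\top\delta|+\kappa^{-2}).$$

Apply the Cauchy–Schwarz inequality with weight $M$ to $\mathbf E_n[\rho\,e^\top P]$ for unit vectors $e$. By (5.3), this gives $\|\mathbf E_n[\rho P]\|=O_p(\epsilon\|\delta\|+\kappa^{-2})$. Hence

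$$(5.4)\qquad \|Q\delta-S\|=O_p[(\epsilon+\kappa n^{-1/2})\|\delta\|+\kappa^{-2}].$$

The coefficient of $\|\delta\|$ on the right is $o_p(1)$. Also $\|Q^{-1}\|\le C$, $\|S\|=O_p[(\kappa/n)^{1/2}]$ and $\kappa^{-2}=o[(\kappa/n)^{1/2}]$. So $\|\delta\|=O_p[(\kappa/n)^{1/2}]$, and then $\epsilon\le\zeta\|\delta\|+C\kappa^{-2}=o_p(h)$. With these bounds, the right side of (5.4) is $o_p(h^2)$. $\square$

5.2. *Theorem* 2. Under B2, the order symbols in this section are uniform over $|t|\le1$ unless another range is given. Without B2, they refer to a fixed $t$.

A bar denotes averaging over the first coordinate, as in $\bar P(\tilde x)=\frac12\int_{-1}^1P(t,\tilde x)\,dt$. With $\Delta_1=\tilde m_1-m_1$, the normalization of the components gives

$$\Delta(t,\tilde x)=\Delta_1(t)+\bar\Delta(\tilde x),\qquad |\Delta_1|\le2\epsilon,\qquad \bar\Delta=\bar P^\top\delta+O(\kappa^{-2}).$$

We first compute some means. Let $\xi=\psi(\eta_t)-hv\,m_1'(t)\,w(\eta_t)$. For $X=(t+hv,\tilde x)$ with $|v|\le1$, and with all derivatives evaluated at $t$ or $\eta(t,\tilde x)$, Taylor's theorem gives

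$$\mathbf E(Y|X)-F(\eta_t)=hvF'm_1'+\tfrac12h^2v^2[F'm_1''+F''(m_1')^2]+o(h^2).$$

Substituting this into the definitions of $w$ and $\xi$ yields

$$(5.5)\qquad \mathbf E[w(\eta_t)|X]=(F')^2-hvF'F''m_1'+O(h^2),$$

$$(5.6)\qquad \mathbf E[\xi|X]=\tfrac12h^2v^2[(F')^2m_1''+3F'F''(m_1')^2]+o(h^2).$$

Put $\pi=F'(\eta)^2f$ and $N(t)=\int_{|t+hv|\le1}K(v)zz^\top dv$. By (5.5), every bounded function $g$ of $\tilde x$ satisfies

$$(5.7)\qquad \mathbf E[kzz^\top w(\eta_t)g(\tilde X)]=N(t)\int\pi(t,\tilde x)g(\tilde x)\,d\tilde x+O(h\sup|g|).$$

The range of integration in $N(t)$ contains $[0,1]$ or $[-1,0]$, so $N(t)$ and its inverse are bounded.

LEMMA 3. *Let $\varphi_t(X,U)$ be bounded by $CM$ and Lipschitz in $t$ with constant $CM$. For $j=0,1,2$,*

$$(\mathbf E_n-\mathbf E)[kv^j\varphi_t]=O_p(h^2\sqrt{\log n}),\qquad \|(\mathbf E_n-\mathbf E)[kv^j\varphi_t\bar P]\|=O_p(\kappa h^2\sqrt{\log n}).$$

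*In particular, $\mathbf E_n[kM]=O_p(1)$.*

PROOF. Apply Lemma 1 with $s^2=h$ to two families. The first is $K(v)v^j\varphi_t$, indexed by $t$. The second is $K(v)v^j\varphi_t\,e^\top\bar P/\zeta$, indexed by $(t,e)$ with $\|e\|\le1$.

The first two conditions hold because $\mathbf P(|v|\le1)=O(h)$ and $\mathbf E(M^2|X)\le C$. Moving the index by $r$ moves $v$ by at most $r/h$, so the expectation in the third condition is at most $C(r/h)^\gamma$ by B2. If $t$ is fixed, B2 is not needed. Multiply the two resulting bounds by $1/h$ and $\zeta/h$, respectively. $\square$

The next lemma controls the only term through which the first stage acts.

LEMMA 4. *$R(t)\equiv\mathbf E_n[kz\,w(\eta_t)\bar\Delta(\tilde X)]=o_p(h^2)$.*

PROOF. We have $R=\mathbf E_n[kz\,w(\eta_t)\bar P^\top]\delta+O_p(\kappa^{-2})$. By Lemma 3 and Theorem 1, replacing $\mathbf E_n$ by $\mathbf E$ costs

$$O_p(\kappa h^2\sqrt{\log n})\,\|\delta\|=O_p[h^2(\kappa^3\log n/n)^{1/2}]=o_p(h^2).$$

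Now use (5.7) with $g=\bar P^\top\delta$, which is uniformly $o_p(h)$. This gives

$$R=N(t)e_1\,\alpha(t)^\top\delta+o_p(h^2),\qquad \alpha(t)=\int\pi(t,\tilde x)\bar P(\tilde x)\,d\tilde x .$$

Both $\pi$ and $\partial\pi/\partial t$ are bounded and continuous, and $\bar P$ does not depend on $t$. So for every unit vector $e$, by (5.1),

$$|e^\top\alpha(t)|+|e^\top\alpha'(t)|\le C\int_{\mathcal X}|e^\top P|\,dx\le C.$$

Thus $\|\alpha\|$ and $\|\alpha'\|$ are bounded. By Theorem 1, $\alpha(t)^\top\delta=Z(t)+o_p(h^2)$, where $Z(t)=\alpha(t)^\top Q^{-1}S$. Both $Z(t)$ and $Z'(t)$ have mean zero and variance $O(1/n)$. Therefore

$$\mathbf E\sup_{|t|\le1}|Z(t)|\le\mathbf E|Z(0)|+\int_{-1}^1\mathbf E|Z'(t)|\,dt=O(n^{-1/2})=o(h^2).\qquad\square$$

PROOF OF THEOREM 2. Write $G,H$ for the score and Hessian at $\eta$, and $\tilde G,\tilde H$ for those at $\tilde\eta$. Put

$$T=(T_0,T_1)^\top=\mathbf E_n[kz\xi]=G-hm_1'He_2 .$$

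Lemma 3 applies to the entries of $G$ and $H$. With (5.6) and (5.7), it gives

$$(5.8)\qquad H=\tfrac12D_0N+O_p(h),\qquad T=O_p(h^2\sqrt{\log n}).$$

Since $\epsilon=o_p(h)$ and $\mathbf E_n[kM]=O_p(1)$, the Lipschitz property of $w$ and (5.2) give

$$\tilde H=H+o_p(h),\qquad \tilde G=G-\Delta_1He_1-R+o_p(h^2).$$

Let $a=\Delta_1e_1-hm_1'e_2$. Then $a=O_p(h)$ and $e_1^\top a=\tilde m_1-m_1$. By (2.1), (5.8) and Lemma 4,

$$(5.9)\qquad \begin{aligned}\hat m_1-m_1&=e_1^\top\tilde H^{-1}(\tilde G+\tilde Ha)\\&=e_1^\top\tilde H^{-1}[T-R+o_p(h^2)]\\&=2D_0^{-1}e_1^\top N^{-1}T+o_p(h^2).\end{aligned}$$

The oracle error is exactly $e_1^\top H^{-1}T$, so it also equals the last line of (5.9). This proves (d) and, by (5.8), the uniform rate in (a).

Now let $|t|\le1-h$. Then $N=\operatorname{diag}(1,A_K)$, and (5.9) becomes

$$(5.10)\qquad \hat m_1-m_1=2T_0/D_0+o_p(h^2),\qquad T_0=G_0-hm_1'\,e_1^\top He_2 .$$

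Lemma 3, (5.5) and a first-order expansion of $f$ give $e_1^\top He_2=\frac12hA_KD_1^*+o_p(h)$. By (5.8), $G_1=T_1+hm_1'e_2^\top He_2=\frac12hA_KD_0m_1'+o_p(h)$. Hence

$$T_0=G_0-h(D_1^*/D_0)G_1+o_p(h^2).$$

Substituting this into (5.10) and using $S'_{nj1}=-2nh^{1+j}G_j$ proves the expansion in (a).

For (b), fix a regular $t$. By (5.6), $2n^{2/5}\mathbf ET_0/D_0\to\beta_1$. Where $k\ne0$, we have $\xi=UF'[\eta(X)]+O(hM)$, and the second term contributes to $T_0$ a variable with variance $O(h/n)=o(h^4)$. So (5.10) yields

$$n^{2/5}(\hat m_1-m_1)=\beta_1+\frac{2}{C_h^{1/2}D_0}\,n^{1/2}\mathbf E_n\chi_1+o_p(1),\qquad \chi_1=h^{1/2}kUF'[\eta(X)].$$

Here $\mathbf E\chi_1=0$, $\mathbf E\chi_1^4=O(h^{-2})=o(n)$, and

$$\mathbf E\chi_1^2=\int K(v)^2\sigma^2(t+hv)\,dv\to B_K\sigma^2(t).$$

Lyapunov's theorem gives (b).

For (c), let $\chi_j$ be the corresponding variable for component $j$. If $j\ne l$, then $\chi_j\chi_l$ vanishes unless two coordinates of $X$ fall in windows of length $2h$. Thus $\mathbf E|\chi_j\chi_l|=O(h)$. Applying Lyapunov's theorem to linear combinations of the $\chi_j$ completes the proof. $\square$

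5.3. *Continuity of the kernel is not enough for part* (a). This section is not used in the proofs above. Take $F(u)=u$, $\eta=0$, $X$ uniform, and $U$ a fair sign independent of $X$. Then $D_1=D_1^*=0$, and the two assertions in (a) together imply

$$W_n(K)\equiv h^{-1}\sup_{|t|\le1/2}|\mathbf E_n[kU]|=o_p(1).$$

Suppose this held for every kernel allowed by A5. These kernels span the Banach space of even continuous functions on $[-1,1]$, and $W_n$ is a seminorm, so it would hold on that whole space. The sets

$$\{K:\mathbf E\min[W_n(K),1]\le1/4\text{ for all }n\ge n_0\},\qquad n_0=1,2,\ldots,$$

would then be closed and cover the space. By Baire's theorem, one of them contains a ball. Taking differences gives $r>0$ and $n_0$ such that

$$(5.11)\qquad \mathbf E\min[W_n(K),1]\le1/2\quad\text{whenever }n\ge n_0\text{ and }\sup|K|\le r.$$

Fix $n\ge n_0$ so large that $h<r/4$ and, with probability at least $0.9$, every window $[t-h,t+h]$ with $|t|\le1/2$ contains at least $nh/4$ of the $X_i^1$. Choose distinct points $t_1,\ldots,t_J\in[-1/2,1/2]$. Let $K$ be even and take independent random values $\pm r$ on the cells of a fine partition of $[0,1]$, with the jumps smoothed on a set of very small measure.

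The numbers $|X_i^1-t_l|$ are almost surely distinct. So, outside an event of arbitrarily small probability, the observations in the $J$ windows receive independent signs from $K$. In each window these signs agree with the $U_i$ with probability at least $2^{-n}$. For large $J$ they agree in some window with probability near one, and if that window has at least $nh/4$ observations, then $W_n(K)\ge r/(4h)>1$. Hence some realization of $K$ violates (5.11). $\square$
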